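\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Maximal flows through a lattice with few closed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of $\Z^d$ capacity $0$ with probability $\eps$ and capacity $1$ otherwise, and let $\nu_\eps(v)$ be the flow constant in direction $v$. Its first-order behavior as $\eps\to0$ was known in the plane, where cutsets are paths. We determine it in every dimension $d\ge3$ and every direction. The loss $\|v\|_1-\nu_\eps(v)$ is equivalent to
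\[
w_d\,(d\eps)^{1-1/d}\,|v_1\cdots v_d|^{1/d}
\]
if no coordinate of $v$ vanishes, where $w_d$ is the maximal density of an antichain in a Poisson process. It is equivalent to $K(v)\eps$, with $K(v)>\|v\|_1$, if exactly one coordinate vanishes, and to $\|v\|_1\eps$ otherwise. We also find its order uniformly in $v$. This answers a question left open by Dembin: the anchored isoperimetric profile of supercritical percolation is Lipschitz continuous up to $p=1$ if and only if $d\ge3$.
\end{abstract}

\section{Introduction}

\subsection{Main results}

\paragraph{Bernoulli capacities.} Let $d\ge2$ and $\eps\in[0,1]$. Each edge of $\Z^d$ is closed with probability $\eps$ and open otherwise, independently of the others. Open edges have capacity $1$ and closed edges have capacity $0$. A $(d-1)$-dimensional rectangle $A$ with unit normal $v$ divides the boundary of the cylinder $\mathrm{cyl}(A,h)=A+[-h,h]v$ into two halves. Let $\tau_\eps(A,h)$ be the maximal flow through the cylinder from one half to the other. Equivalently, it is the least number of open edges in a set of edges separating the two halves.

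\paragraph{The flow constant.} By a theorem of Rossignol and Th\'eret \cite[Proposition 3.5]{RT10}, the limit
\begin{equation}\label{e:nu}
\nu_\eps(v)=\lim_{r\to\infty}\frac{\E\,\tau_\eps(rA,r)}{\mathcal H^{d-1}(rA)}
\end{equation}
exists and depends on $A$ only through $v$. We extend it to $\R^d$ by homogeneity. It has the symmetries of the lattice, and it is a norm when $1-\eps$ exceeds the percolation threshold $p_c$. As $\nu_0(v)=\|v\|_1$, the loss caused by the closed edges is
\[
D_\eps(v)=\|v\|_1-\nu_\eps(v).
\]

\paragraph{Main results.} Write
\[
\gamma(v)=|v_1\cdots v_d|^{1/d},\qquad \Phi_\eps(v)=\eps\|v\|_1+\eps^{1-1/d}\gamma(v).
\]
The first theorem gives the order of the loss, uniformly in the direction.

\begin{theorem}\label{t:order}
Let $d\ge2$. There are $\eps_0,c,C>0$, depending only on $d$, such that for all $\eps\le\eps_0$ and $v\in\R^d$,
\[
c\,\Phi_\eps(v)\le D_\eps(v)\le C\,\Phi_\eps(v).
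\]
\end{theorem}

Let $\Xi$ be a Poisson process of unit intensity on $\R^d$, ordered coordinatewise. Let $W(R,h)$ be the expected size of the largest antichain of $\Xi$ in the slab
\[
\Sigma(R,h)=\{x:\ 0\le x_1+\dots+x_d\le h,\ \ 0\le x_j\le R\text{ for }j\ge2\},
\]
and put $w_d=\sup_h\limsup_{R\to\infty}R^{1-d}W(R,h)$. The second theorem gives the exact first order.

\begin{theorem}\label{t:limit}
Let $d\ge3$ and $v\in\R^d\setminus\{0\}$. The following equivalences hold as $\eps\to0$.
\begin{itemize}
\item[(i)] If no coordinate of $v$ is zero, then $D_\eps(v)\sim w_d\,\gamma(v)\,(d\eps)^{1-1/d}$, and $0<w_d<\infty$.
\item[(ii)] If exactly one coordinate is zero, then $D_\eps(v)\sim K(v)\,\eps$ for some $K(v)\in(\|v\|_1,\infty)$.
\item[(iii)] If at least two coordinates are zero, then $D_\eps(v)\sim\|v\|_1\,\eps$.
\end{itemize}
\end{theorem}

Thus a flat cutset is optimal at first order exactly in case (iii). We have no closed formula for $w_d$ or $K(v)$.

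The Wulff crystal of the model is $\cW_\eps=\{s:\ s\cdot v\le\nu_\eps(v)\text{ for all }v\}$. For $p=1-\eps>p_c$, let $\varphi_n(p)$ be the least ratio of open edge boundary to volume among connected subgraphs of the infinite cluster that contain $0$ and have at most $n^d$ vertices. Dembin \cite{D1} proved that, almost surely on the event that $0$ is in the infinite cluster, $n\varphi_n(p)$ converges to the surface energy of the dilate of $\cW_\eps$ with volume $1/\theta(p)$, where $\theta(p)$ is the probability of that event. This limit, the \emph{anchored isoperimetric profile}, equals
\begin{equation}\label{e:profile}
\varphi(p)=d\,|\cW_{1-p}|^{1/d}\,\theta(p)^{1/d-1}.
\end{equation}

\begin{corollary}\label{c:wulff}
Let $d\ge2$ and $p_0\in(p_c,1)$.
\begin{itemize}
\item[(a)] The map $p\mapsto\nu_{1-p}(v)$ is H\"older continuous with exponent $1-1/d$ on $[p_0,1]$, uniformly over unit vectors $v$. If $\gamma(v)>0$, no larger exponent is possible.
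\item[(b)] If $d\ge3$, then $\varphi$ is Lipschitz continuous on $[p_0,1]$. If $d=2$ it is not, and $\varphi(1)-\varphi(1-\eps)$ is of order $\eps\log(1/\eps)$.
\item[(c)] Let $d\ge3$ and $\one=(1,\dots,1)$. The magnified corner $(d\eps)^{1/d-1}(\one-\cW_\eps)$ converges, locally in the Hausdorff sense, to $\{a\in\R_+^d:\ a_1\cdots a_d\ge(w_d/d)^d\}$.
\end{itemize}
\end{corollary}

\subsection{Background and motivation}

\paragraph{Paths.} Kesten \cite{Kesten} studied maximal flows as a version of first-passage percolation in which surfaces replace paths. For paths, the dilute regime is understood. Basdevant, Gou\'er\'e and Th\'eret \cite{BGT1} found the first-order term of the time constant for Bernoulli passage times on $\Z^d$, and they treated a Boolean model in \cite{BGT2}. By planar duality, \cite{BGT1} gives the expansion of $\nu_\eps$ for $d=2$, with $w_2=2$. The planar exponents $1/2$ and $1$ also appear in Willot's work on strongly nonlinear conductors \cite{Willot}. Flows in planar oriented percolation at high density are studied in \cite{Oriented}.

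\paragraph{Surfaces.} These methods use the order in which a path visits its cheap edges. For $d\ge3$ a cutset has no such order, and it may have overhangs, handles and thin tentacles. To our knowledge, nothing was known near $\eps=0$ beyond continuity \cite{RT18} and the bound $D_\eps(v)\ge\eps\|v\|_1$ given by a flat cutset. The exponent $1-1/d$ is that of the width of a random $d$-dimensional order, found by Winkler \cite{Winkler}.

\paragraph{Motivation.} The flow constant is the surface tension that governs isoperimetry in the supercritical cluster \cite{Gold,D1}. Dembin \cite[Theorems 2 and 4]{D2} proved that $\varphi(p)$ and $\nu_{1-p}(v)$ are Lipschitz on compact subintervals of $(p_c,1)$, uniformly over unit vectors. She left open whether $\varphi$ is Lipschitz up to $p=1$, and expected that it is. Corollary \ref{c:wulff} confirms this for $d\ge3$, although the flow constant itself is not Lipschitz there, and refutes it for $d=2$.

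\subsection{Definitions}

\paragraph{Edges and cuts.} An edge $e$ of direction $i=i(e)$ has a tail $e^-$ and a head $e^+=e^-+\be_i$. We set $\omega_e=1$ if $e$ is closed and $\omega_e=0$ otherwise. We write $\nabla_ef=f(e^+)-f(e^-)$. For $S\subset\Z^d$, the \emph{cut edges} are those with $\nabla_e1_S\ne0$. They form the set $\partial S$, and $\partial_iS$ consists of those of direction $i$. The \emph{backward edges} are those with $\nabla_e1_S=-1$, and they form the set $\partial^-S$. We call $S$ \emph{regular} if neither $S$ nor $S^c$ has a finite connected component.

For $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of edges with at least one endpoint in $\Lambda$. An edge is \emph{in} $\Lambda$ if both endpoints are, and $|F|_\Lambda$ counts the edges of $F$ in $\Lambda$. For a box $Q$ and an odd integer $m$, the box $mQ$ has the same center and sides $m$ times longer.

\paragraph{The gain.} By symmetry and homogeneity we assume, until Section \ref{s:wulff}, that
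\[
1=v_1\ge v_2\ge\dots\ge v_d\ge0.
\]
Let $H_t=\{x\in\Z^d:\ v\cdot x\ge t\}$. A set $S$ is \emph{admissible} for $(\Lambda,t)$ if $S\triangle H_t$ is a finite subset of $\Lambda$. We then write $\Gamma(S)=\partial S\cap E(\Lambda)$, which is finite for all the sets $\Lambda$ used below. On each lattice line, the number of cut edges of $S$ exceeds that of $H_t$ by twice the number of backward edges. So the capacity of $\Gamma(S)$ is $|\Gamma(H_t)|$ minus the \emph{gain}
\begin{equation}\label{e:gain}
\sum_{e\in\Gamma(S)}\omega_e-2|\partial^-S|.
\end{equation}
Let $\Delta(\Lambda,t)$ be the maximal gain. It is an integer between $0$ and $|\Gamma(H_t)|$.

A \emph{column} is a set $\Lambda=\Z\times B$, where $B$ is a box of $\Z^{d-1}$. For a column, $t\mapsto\E\Delta(\Lambda,t)$ has period $1$. Hence
\[
\bar\Delta(\Lambda)=\int_0^1\E\Delta(\Lambda,t)\,dt
\]
is invariant under translations of $\Lambda$. We put $\Lambda_n=\Z\times\{0,\dots,n-1\}^{d-1}$.

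\paragraph{Constants.} Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$. A term $O(n^{d-2})$ is uniform in $t$, $S$ and $\omega$, but may depend on the other parameters.

\subsection{Ideas of the proofs}

\paragraph{Theorem \ref{t:order}.} We tile the lattice with boxes of volume about $1/\eps$, shaped according to $v$. A surface with no backward edge can collect about one closed edge per box, which gives the lower bound. For the upper bound, a box visited by the cutset lies near a backward edge or near a large piece of the cutset. Greedy lattice animals then bound the number of closed edges collected in terms of the number of backward edges, while optimality bounds the second number by the first. This way of closing two estimates on each other is used for paths in \cite[Section 4.2]{BGT2}.

\paragraph{Theorem \ref{t:limit}.} We localize the gain in windows made of a large fixed number of boxes. Where the cutset has many backward edges, their cost exceeds any possible gain. Elsewhere we replace it by a monotone surface, at a negligible loss. Monotone surfaces are controlled by a divergence-free field obtained from linear programming duality. Such fields are the calibrations familiar from the homogenization of surface energies; see \cite{CT}. This works along one sequence of values of $\eps$, and a coupling extends the bound to all small $\eps$.

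\subsection{Organization of the paper}

Sections \ref{s:basic} and \ref{s:geo} contain the facts about cutsets that both theorems need. Theorem \ref{t:order} is proved in Section \ref{s:order}, Theorem \ref{t:limit} in Section \ref{s:limit}, and Corollary \ref{c:wulff} in Section \ref{s:wulff}.

\section{Basic properties of $D_\eps$}\label{s:basic}

\begin{lemma}\label{l:columns}
We have $D_\eps(v)=\lim_n n^{1-d}\bar\Delta(\Lambda_n)$. If the base of a column $\Lambda$ has sides $n_2,\dots,n_d$, then
\begin{equation}\label{e:super}
D_\eps(v)\ge\bar\Delta(\Lambda)\Big/\prod_{j\ge2}(n_j+1).
\end{equation}
\end{lemma}

\begin{proof}
The map $\Delta(\cdot,t)$ is nondecreasing. It is superadditive on sets whose edge sets $E(\cdot)$ are disjoint, since admissible sets can then be glued. Moving the hyperplane by a bounded amount changes the boundary condition of $\mathrm{cyl}(rA,r)$ at $O(r^{d-2})$ sites. So \eqref{e:nu} and monotonicity show that the expected maximal gain in a translate of this cylinder is
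\[
(D_\eps(v)+o(1))\,\mathcal H^{d-1}(rA)/\|v\|_2,
\]
uniformly over translates whose base is within a bounded distance of $\{v\cdot x=t\}$.

This hyperplane meets $\Lambda_n$ in an area $n^{d-1}\|v\|_2$. Packing cylinders of a large fixed size into $\Lambda_n$ gives $\liminf n^{1-d}\bar\Delta(\Lambda_n)\ge D_\eps(v)$. Conversely, pack a large cylinder with translates of $\Lambda$, separated by one site and truncated at a large fixed distance from the hyperplane. Averaging over $t\in[0,1]$ and then removing the truncation gives \eqref{e:super}. The bound on the upper limit is \eqref{e:super} for $\Lambda=\Lambda_n$.
\end{proof}

The set $\Gamma(H_t)$ for $\Lambda_n$ contains $v_in^{d-1}+O(n^{d-2})$ edges of direction $i$. Hence, if $S$ is admissible for $(\Lambda_n,t)$ and $\Lambda'$ is a neighborhood of $\Lambda_n$ of fixed width,
\begin{equation}\label{e:counts}
\sum_{e\in\Gamma(S),\,i(e)=i}\nabla_e1_S=v_in^{d-1}+O(n^{d-2}),\qquad
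|\partial_iS|_{\Lambda'}\le v_in^{d-1}+2|\partial^-S|+O(n^{d-2}).
\end{equation}

Call two edges adjacent if they lie on a common unit square. The next lemma uses the parity argument of Tim\'ar \cite{Timar}.

\begin{lemma}\label{l:regular}
The maximum $\Delta(\Lambda_n,t)$ is attained by a regular set. If $S$ is regular, then every connected component of $\partial S$ is infinite.
\end{lemma}

\begin{proof}
Take a maximizer $S$ with $|\Gamma(S)|$ minimal. A site outside $\Lambda_n$ is joined to infinity, within $S$ or within $S^c$, by a ray of direction $\pm\be_1$. So a finite component of $S$ or $S^c$ would lie in $\Lambda_n$. Moving it to the other set would remove cut edges and create none, contradicting the choice of $S$.

Let $S$ be regular and let $F$ be a finite component of $\partial S$. Every unit square contains an even number of edges of $F$, so $F=\partial U$ for some nonempty $U$, which we may take finite since $d\ge2$. A component of $S$ or $S^c$ that meets $U$ cannot cross $F$. It is therefore finite, a contradiction.
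\end{proof}

\section{Some geometric results}\label{s:geo}

\begin{lemma}\label{l:area}
Let $Q$ be a box with sides $L_1,\dots,L_d$ that meets both $S$ and $S^c$. Suppose that $S$ has no backward edge of direction $i\le d-1$ in $3Q$. Then
\[
\sum_{i=1}^dL_i\,|\partial_iS|_{3Q}\ge|Q|.
\]
\end{lemma}

\begin{proof}
Write $Q=Q'\times T$ with $T\subset\Z$, and $L'=(L_1,\dots,L_{d-1})$. By the hypotheses there are $s,s'\in T$ with $(Q'+L')\times\{s\}\subset S$ and $(Q'-L')\times\{s'\}\subset S^c$. So, for all but at most $|\partial_dS|_{3Q}$ points $y\in Q'$, the segment $\{y+L'\}\times T$ lies in $S$ and $\{y-L'\}\times T$ lies in $S^c$.

For each such $y$ and each $r\in T$, join $(y-L',r)$ to $(y+L',r)$ by moving in direction $1$, then in direction $2$, and so on. Each path contains a cut edge, and an edge of direction $i$ belongs to at most $L_i$ paths. Thus $\sum_{i<d}L_i|\partial_iS|_{3Q}\ge L_d(|Q'|-|\partial_dS|_{3Q})$.
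\end{proof}

For a random variable $Y\ge0$, let $I(Y)=\int_0^\infty\P(Y>s)^{1/d}ds$. We use the following theorem of Martin \cite{Martin}. If $(Y_z)_{z\in\Z^d}$ are independent copies of $Y$ and $I(Y)<\infty$, then almost surely
\begin{equation}\label{e:martin}
\lim_{m\to\infty}\frac1m\max\Big\{\sum_{z\in\mathcal A}Y_z:\ \mathcal A\ni0\text{ connected},\ |\mathcal A|=m\Big\}\le C\,I(Y).
\end{equation}

Given positive integers $L_1,\dots,L_d$, tile $\Z^d$ with the boxes $Q_z=\prod_i(L_iz_i,L_i(z_i+1)]$. Put
\[
b(L)=\frac{\sum_iv_iL_i}{\prod_iL_i},\qquad
\cZ(S)=\{z:\ 3Q_z\text{ contains the tail of an edge of }\Gamma(S)\}.
\]

\begin{prop}\label{p:animal}
Let $Y_0\ge0$ be a function of the edges with tail in $3Q_0$, and let $Y_z$ be its translate to $Q_z$. There is $C_0=C_0(d)$ such that, almost surely, for all large $n$, all $t\in[0,1]$ and all regular $S$ admissible for $(\Lambda_n,t)$,
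\[
\sum_{z\in\cZ(S)}Y_z\le C_0\,I(Y_0)\,\big(b(L)n^{d-1}+|\partial^-S|\big).
\]
\end{prop}

\begin{proof}
If $z\in\cZ(S)$, then $5Q_z$ meets $S$ and $S^c$. By Lemma \ref{l:area}, either $15Q_z$ contains a backward edge or $\sum_iL_i|\partial_iS|_{15Q_z}\ge|Q_0|$. We sum over $z$, using \eqref{e:counts} and $L_i\le|Q_0|$. For large $n$ this gives
\[
|\cZ(S)|\le C\big(b(L)n^{d-1}+|\partial^-S|\big).
\]

Let $\cZ_0$ index the boxes that meet the connected set $\{x\in\Z\times\{-1,\dots,n\}^{d-1}:\ |v\cdot x|\le3\}$. Each line of boxes in direction $1$ contains at most $C\sum_iv_iL_i/L_1$ of them. Hence $|\cZ_0|\le Cb(L)n^{d-1}$ for large $n$.

By Lemma \ref{l:regular}, every edge of $\Gamma(S)$ starts a chain of adjacent cut edges that leaves $\Gamma(S)$. The first edge of the chain outside $\Gamma(S)$ belongs to $\partial H_t$, and its tail is in the connected set above. So $\cZ(S)\cup\cZ_0$ is connected when indices at sup-distance $1$ count as neighbors. It contains a fixed index, and its size tends to infinity with $n$. It is therefore contained in a nearest-neighbor connected set that contains $0$ and is at most $C$ times larger.

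The variables $Y_z$ are independent within each residue class modulo $3$. We complete each class to an i.i.d.\ field and apply \eqref{e:martin} to each of the $3^d$ fields.
\end{proof}

\section{Study of the order of $D_\eps(v)$}\label{s:order}

\subsection{Proof of the lower bound}\label{s:lower}

The choice $S=H_t$ gives
\begin{equation}\label{e:flat}
D_\eps(v)\ge\eps\|v\|_1.
\end{equation}
Suppose now that $v_d>0$. Let $P$ be a finite set of closed edges with $t\le v\cdot e^-\le t+h$, such that $e^+\le e'^-$ holds for no $e,e'\in P$. The set
\begin{equation}\label{e:dig}
S=H_t\setminus\bigcup_{e\in P}\{x:\ x\le e^-\}
\end{equation}
has no backward edge, and $P\subset\partial S$. The sites removed because of $e$ satisfy $0\le e^-_j-x_j\le h/v_j$ for all $j$.

Take $h=\eps^{-1/d}\gamma(v)$, so that $\eps^{1-1/d}\gamma(v)=\eps h$. If $h\le1$, then \eqref{e:flat} suffices. Otherwise let $L_j=\lceil h/v_j\rceil$. At least $1/(2\eps)$ sites satisfy $t\le v\cdot x\le t+h$ and $L_j\le x_j<2L_j$ for $j\ge2$. With probability at least $1-e^{-1/2}$, one of them is the tail of a closed edge. Then \eqref{e:dig}, applied to this edge, has gain at least $1$ in the column with base $\prod_{j\ge2}[0,2L_j)$. By \eqref{e:super},
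\[
D_\eps(v)\ge c\prod_{j\ge2}\frac{v_j}h=c\,\eps h.
\]
Together with \eqref{e:flat}, this proves the lower bound in Theorem \ref{t:order}.

\subsection{Proof of the upper bound}

The upper bound in Theorem \ref{t:order} is the case $\eps'=0$ of \eqref{e:increment} below.

\begin{prop}\label{p:upper}
There is $\eps_0=\eps_0(d)>0$ such that the following holds for $0<\eps\le\eps_0$. Almost surely, for all large $n$ and all $t\in[0,1]$, every regular maximizer $S$ of $\Delta(\Lambda_n,t)$ satisfies
\begin{equation}\label{e:apriori}
2|\partial^-S|\le\sum_{e\in\Gamma(S)}\omega_e\le C\,\Phi_\eps(v)\,n^{d-1}.
\end{equation}
Moreover, for $0\le\eps'\le\eps$,
\begin{equation}\label{e:increment}
0\le D_\eps(v)-D_{\eps'}(v)\le C\,(1-\eps'/\eps)\,\Phi_\eps(v).
\end{equation}
\end{prop}

\begin{proof}
Let $N=\sum_{\Gamma(S)}\omega_e$. The maximal gain is nonnegative, so $2|\partial^-S|\le N$.

Let $Y_z$ count the closed edges with tail in $Q_z$. Since $\P(Y_0\ge j)\le(d\eps|Q_0|)^j/j!$, there is $\eps_0>0$ such that $C_0I(Y_0)\le1$ whenever $\eps|Q_0|\le\eps_0$. For such boxes Proposition \ref{p:animal} gives $N\le b(L)n^{d-1}+N/2$, that is, $N\le2b(L)n^{d-1}$.

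It remains to choose $L$. Put $m=\eps_0/\eps\ge1$. If $v_d=0$, take $L=(1,\dots,1,\lfloor m\rfloor)$, for which $b(L)\le C\eps$. Otherwise choose $h>0$ with $\prod_i\max(1,h/v_i)=m$, and take $L_i=\lfloor\max(1,h/v_i)\rfloor$. Then
\[
h\le m^{1/d}\gamma(v),\qquad 2^{-d}m\le|Q_0|\le m,\qquad v_iL_i\le1+h.
\]
So $b(L)\le C\Phi_\eps(v)$ in both cases, which proves \eqref{e:apriori}.

To pass from $\eps$ to $\eps'$, reopen each closed edge independently with probability $1-\eps'/\eps$. The maximal gain does not increase. Keeping the same set $S$ shows that its decrease has conditional expectation at most $(1-\eps'/\eps)N$. The decrease is also at most $Cn^{d-1}$. Hence \eqref{e:increment} follows from \eqref{e:apriori}, Fatou's lemma and Lemma \ref{l:columns}.
\end{proof}

\section{Study of the rescaled limit}\label{s:limit}

In this section $d\ge3$ and $v$ is fixed. Constants may depend on $v$, and on the vector $a$ chosen below, but not on $\eps$, $R$ or $\delta$.

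\subsection{Scales and the local gain}

For each case of Theorem \ref{t:limit} we define side lengths $\ell_i$, a scale $\sigma$, a vector $u$ and a set of \emph{transverse} directions.
\begin{itemize}
\item[(i)] Let $\lambda=(d\eps)^{-1/d}\gamma(v)$, $\ell_i=\lceil\lambda/v_i\rceil$, $\sigma=d\eps\lambda$ and $u=\one$. No direction is transverse.
\item[(ii)] Let $\ell=(1,\dots,1,\lceil1/\eps\rceil)$, $\sigma=\eps$ and $u=v$. Direction $d$ is transverse.
\item[(iii)] Let $\ell=(1,\dots,1,\lceil\eps^{-1/2}\rceil,\lceil\eps^{-1/2}\rceil)$, $\sigma=\eps$ and $u=v$. Directions $d-1$ and $d$ are transverse.
\end{itemize}
The other directions are \emph{longitudinal}. A direction is \emph{stretched} if $\ell_i\to\infty$ as $\eps\to0$. Put $V=\prod_i\ell_i$ and $\alpha_i=\ell_i/V\le1$. In all cases, as $\eps\to0$,
\begin{equation}\label{e:scales}
\alpha_iv_i/\sigma\to u_i,\qquad \eps V\le C,\qquad \Phi_\eps(v)\le C\sigma.
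\end{equation}

A set is \emph{monotone} in a region if it has no backward longitudinal edge there. A \emph{defect} of $S$ is a cut edge that is backward or transverse. Let $\rho_e=\omega_e$ on longitudinal edges and $\rho_e=\omega_e-1$ on transverse edges. Exactly half of the transverse cut edges of an admissible set are backward. So an admissible set has at most $2|\partial^-S|$ defects, and its gain is at most $\sum_{\Gamma(S)}\rho_e$, with equality if it is monotone.

Let $\Delta^+$ and $\bar\Delta^+$ be defined like $\Delta$ and $\bar\Delta$, using only monotone sets. In cases (i) and (ii), put
\[
\Lambda^R=\Z\times\prod_{j\ge2}(0,R\ell_j],\qquad
\kappa=\liminf_{R\to\infty}\ \liminf_{\eps\to0}\ R^{1-d}\bar\Delta^+(\Lambda^R).
\]
In case (iii), put $\kappa=\|v\|_1$. By \eqref{e:super} or \eqref{e:flat},
\begin{equation}\label{e:liminf}
\liminf_{\eps\to0}D_\eps(v)/\sigma\ge\kappa.
\end{equation}
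In particular $\kappa$ is finite. Our aim is the matching upper bound.

For an integer $R$, define windows and a cutoff function by
\[
U_m=\prod_i(-mR\ell_i,mR\ell_i],\qquad
\psi(x)=1_{U_1}(x)\prod_i\cos^2\frac{\pi x_i}{2R\ell_i}.
\]
The translates of $\psi$ by the vectors $(R\ell_iz_i)_i$, $z\in\Z^d$, sum to $1$. Given $a\in\R^d$, define the local gain and the local perimeter by
\begin{align*}
G(S)&=\sum_e\psi(e^-)\Big(\rho_e|\nabla_e1_S|-a_{i(e)}\alpha_{i(e)}\nabla_e1_S\Big),\\
\cP_m(S)&=\sum_{i\text{ longitudinal}}\alpha_i|\partial_iS|_{U_m}+\#\{\text{defects of }S\text{ in }U_m\}.
\end{align*}
In cases (i) and (ii), a set that is monotone in $U_m$ has $\cP_m(S)=\sum_{i=1}^d\alpha_i|\partial_iS|_{U_m}$.

Summation by parts writes the part of $G(S)$ that involves $a$ as
\begin{equation}\label{e:linear}
\frac1V\sum_{x\in S\cap U_1}\ \sum_ia_i\ell_i\big(\psi(x)-\psi(x-\be_i)\big),
\end{equation}
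and the inner sum is at most $C/R$ in absolute value. So, if $Z$ is the number of closed edges in $U_6$,
\begin{equation}\label{e:crude}
G(S)\le Z+CR^{d-1}.
\end{equation}

\begin{prop}\label{p:local}
There is $a\in\R^d$ with $a\cdot u\le\kappa$ and the following property. For every $\delta\in(0,1)$ there is $R$ such that
\[
Y=\sup_{S\text{ regular}}\big(G(S)-3\delta\,\cP_6(S)\big)
\]
satisfies $I(Y)\le2\delta$ for all small $\eps$.
\end{prop}

The empty set is regular, so $Y\ge0$. We first deduce the theorem from this proposition.

\subsection{Proof of Theorem \ref{t:limit}}

\paragraph{Existence of the limit.} Fix $\delta$, then $R$, then a small $\eps$. Use the boxes $Q_z$ with $L=R\ell$. Write $G_z$, $\cP_{6,z}$ and $Y_z$ for the translates of $G$, $\cP_6$ and $Y$ by $(L_iz_i)_i$. Let $S$ be a regular maximizer of $\Delta(\Lambda_n,t)$.

At the tail of an edge of $\Gamma(S)$, the cutoffs indexed by $\cZ(S)$ sum to $1$. The other cut edges in these windows belong to $\partial H_t$ and lie near the side of $\Lambda_n$, so there are $O(n^{d-2})$ of them. By \eqref{e:counts},
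\begin{align*}
\Delta(\Lambda_n,t)-n^{d-1}\sum_ia_i\alpha_iv_i
&\le\sum_{z\in\cZ(S)}G_z(S)+O(n^{d-2})\\
&\le\sum_{z\in\cZ(S)}\big(3\delta\,\cP_{6,z}(S)+Y_z\big)+O(n^{d-2}).
\end{align*}
The windows have bounded overlap, and $b(L)\le C\sigma$. By \eqref{e:counts} and Proposition \ref{p:animal}, the last sum is at most $C\delta(\sigma n^{d-1}+|\partial^-S|)$, almost surely for large $n$. By \eqref{e:apriori} this is at most $C\delta\sigma n^{d-1}$. Fatou's lemma and \eqref{e:scales} now give $\limsup_{\eps\to0}D_\eps(v)/\sigma\le a\cdot u+C\delta$. With \eqref{e:liminf},
\[
\lim_{\eps\to0}D_\eps(v)/\sigma=\kappa.
\]
This proves (iii). In the other two cases it remains to study $\kappa$.

\paragraph{Case (i): $\kappa=w_d$.} Under the map $x\mapsto(v_ix_i/\lambda)_i$, the tails of the closed edges converge in law to $\Xi$. Along any sequence $\eps\to0$ we may assume that the convergence is almost sure. The numbers of points in a bounded region are uniformly integrable, and distinct points of $\Xi$ differ in every coordinate.

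For small $\eps$, the edges corresponding to an antichain of $\Xi\cap\Sigma(R,h)$ can be used in \eqref{e:dig}, for every $t\in[0,1]$. The removed sites lie in a column whose base has sides $(R+h)\lambda/v_j+O(1)$. Since $\prod_{j\ge2}(v_j/\lambda)=\sigma$, inequality \eqref{e:super} gives $\kappa\ge W(R,h)/(R+h)^{d-1}$. Hence $\kappa\ge w_d$.

Conversely, place $q^{d-1}$ translates of $\Lambda^R$ side by side, separated by one site, and glue their monotone maximizers. The resulting set is increasing. From any site of one of these columns, at most $R\ell_2$ steps in direction $\pm\be_2$ lead outside all of them. So all cut edges satisfy $|v\cdot e^-|\le2R\lambda$ for small $\eps$. No two cut edges satisfy $e^+\le e'^-$. For small $\eps$, the closed ones counted in the gain therefore correspond to an antichain of $\Xi$ in a translate of $\Sigma(qR+1,5R)$. This gives
\[
q^{d-1}\limsup_{\eps\to0}\bar\Delta^+(\Lambda^R)\le W(qR+1,5R).
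\]
Letting $q\to\infty$ yields $\kappa\le w_d$. Theorem \ref{t:order} then shows that $0<w_d<\infty$.

\paragraph{Case (ii): $\kappa>\|v\|_1$.} Consider the sites $y\in\Z^{d-1}$ with $t\le v\cdot(y,0)<t+v_{d-1}$. No two of them are neighbors. Removing from $H_t$ a segment $\{y\}\times T$ with $|T|=\ell_d$ creates one backward edge. It also replaces $(d-1)\ell_d$ longitudinal cut edges by as many others. With probability at least $c$, none of the old edges and at least three of the new ones are closed, and then the gain increases.

These changes can be made simultaneously on segments separated by one site. On average over $t$, the column $\Lambda_n$ contains $v_{d-1}n^{d-2}\lfloor n/(\ell_d+1)\rfloor$ such segments. Hence $\kappa\ge\|v\|_1+cv_{d-1}$. \qed

\subsection{Comparison with monotone sets}

Say that the closed edges are \emph{separated} if the tails of any two closed edges in $U_6$ differ by at least $\sqrt{\ell_i}$ in every stretched direction $i$. For fixed $R$, a union bound over pairs shows that this has probability tending to $1$ as $\eps\to0$.

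\begin{lemma}\label{l:compare}
Fix $a$, $R$ and an integer $k$. Let $\eps$ be small and suppose that the closed edges are separated. For every regular $S$ with fewer than $k$ defects in $U_6$, there is a set $S'$ with
\begin{equation}\label{e:compare}
G(S)\le G(S')+\frac2R\,\cP_6(S)+o(1)
\end{equation}
and the following properties.
\begin{itemize}
\item In cases (i) and (ii), $S'$ is monotone in $U_3$ and $\cP_3(S')\le\cP_6(S)+o(1)$.
\item In case (iii), write $U_1=U_1'\times T$ with $T\subset\Z^2$. Then $S'=S_0\times T$, where $S_0$ is increasing in $U_1'$ and $3R^2|\partial S_0|_{U_1'}\le\cP_6(S)$.
\end{itemize}
The terms $o(1)$ tend to $0$ with $\eps$, uniformly in $S$ and $\omega$.
\end{lemma}

\begin{proof}
In each case $S$ and $S'$ will differ at $o(V)$ sites of $U_1$, so \eqref{e:linear} changes by $o(1)$. For \eqref{e:compare} it is thus enough to compare the terms involving $\rho_e$.

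\medskip\noindent\emph{Case (i).} We first show that
\begin{equation}\label{e:almost}
x\in S\cap U_5,\quad y\in U_5,\quad y\ge x+6k\one\quad\Longrightarrow\quad y\in S.
\end{equation}
By regularity there are sites $x^1,\dots,x^{2k}\in S$, within sup-distance $2k$ of $x$, whose $i$-th coordinates are distinct for some $i$. Fix $j\ne i$. Join $x^r$ to $x+(2k+r)\one$ by an increasing path that first makes all its steps in direction $j$. These paths are edge-disjoint: their first parts have distinct $i$-th coordinates, and their remaining parts have distinct $j$-th coordinates and use other directions.

If $y\notin S$, the same construction run backward joins the points $x+(2k+r)\one$ to $2k$ sites of $S^c$ near $y$. Each of the $2k$ concatenated paths lies in $U_6$ and contains a backward edge. Each edge is used at most twice, so there are at least $k$ defects. This contradiction proves \eqref{e:almost}.

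Let $P$ be the set of closed edges of $\partial S$ in $U_1$. Let $S'$ be the smallest increasing set containing $(S\cap U_5)+6k\one$ and the heads of the edges of $P$. Suppose that $e^-\in S'$ for some $e\in P$. If $e^-\ge e'^+$ with $e'\in P$, then separation gives $e^-\ge e'^++6k\one$. So in all cases $e^-\ge x+6k\one$ for some $x\in S\cap U_5$. By \eqref{e:almost} both endpoints of $e$ are then in $S$, which is impossible. Hence $P\subset\partial S'$.

On a line of direction $\one$, let $x$ be the first site of $U_4$ that belongs to $S\cup S'$. By \eqref{e:almost}, all sites of this line in $U_4$ from $x+6k\one$ onward belong to $S\cap S'$. Only $o(V)$ such lines meet $U_4$, so $|(S\triangle S')\cap U_4|=o(V)$.

\medskip\noindent\emph{Case (ii).} Let $S_s$ be the slice of $S$ at height $x_d=s$, restricted to $(-4R,4R]^{d-1}$. Call a slice good if it is increasing. Fewer than $k$ slices in $U_6$ are bad. Consider a maximal run of bad slices that meets $U_4$, lying between good slices at heights $s<s'$. By separation, at most one closed edge of $U_6$ has an endpoint at a height in $[s,s']$. We replace the run as follows.
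\begin{itemize}
\item If that edge is transverse and joins heights $r$ and $r+1$ in $[s,s']$, use $S_s$ up to height $r$ and $S_{s'}$ afterward.
\item If it is a longitudinal edge $e$ in one of the bad slices, identify it with its projection on $\Z^{d-1}$. Replace every slice of the run by the increasing set
\[
M=(S_s\cap S_{s'})\cup\big(\{y\ge e^+\}\cap(S_s\cup S_{s'})\big).
\]
\item Otherwise, replace every slice of the run by $S_s$.
\end{itemize}
Doing this for all runs changes a bounded number of sites and produces a set $S'$ that is monotone in $U_4$.

Between heights $s$ and $s'$, a transverse line carries at most one cut edge of $S'$, and it carries one only if it carries one of $S$. The corresponding values of $\psi$ differ by $o(1)$. On the line of a closed transverse edge, the new cut edge, if there is one, is that edge and costs nothing.

The only other possible loss is an edge $e\in\partial S\setminus\partial S'$ in the second situation. In that event $e^-\in S_s\cap S_{s'}$ or $e^+\notin S_s\cup S_{s'}$. So the two endpoints of $e$, at the two heights $s$ and $s'$, are all on the same side of the cut. The transverse line through one of them then carries two open cut edges of $S$ between these heights, and none of $S'$. Their values of $\psi$ are at least $\psi(e^-)-2/R-o(1)$. This proves \eqref{e:compare}.

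\medskip\noindent\emph{The perimeter in cases (i) and (ii).} The number of transverse cut edges has not increased. A line of longitudinal direction $i$ carries at most one cut edge of $S'$ in $U_4$. If it carries one in $U_3$ but no cut edge of $S$ in $U_4$, then it contains at least $R\ell_i$ sites of $(S\triangle S')\cap U_4$. Such lines contribute $\alpha_i\,o(V)/\ell_i=o(1)$ to $\cP_3(S')$.

\medskip\noindent\emph{Case (iii).} Fix $y\in U_1'$. In the square $\{y\}\times T$, all but fewer than $k$ lattice lines are free of cut edges. Any two perpendicular lines of the square meet, so all the free lines are on the same side of the cut. Put $y$ in $S_0$ if that side is $S$. In each square, $S$ and $S'=S_0\times T$ differ at no more than $k^2$ sites, and each of these is within distance $k$ of a transverse cut edge of $S$ in the same square.

An edge of $\partial S_0$ in $U_1'$ therefore gives at least $4R^2V-2k^2$ cut edges of $S$ with the same orientation. For small $\eps$ it cannot be backward, and it contributes at least $3R^2$ to $\cP_6(S)$.

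Finally, a closed longitudinal edge $e\in\partial S\setminus\partial S'$ in $U_1$ has an endpoint in $S\triangle S'$. It is thus close to a transverse cut edge of $S$, at which $\psi\ge\psi(e^-)-2/R-o(1)$. By separation, these transverse edges are open and distinct for distinct $e$. As $S'$ has no transverse cut edge in $U_1$, \eqref{e:compare} follows.
\end{proof}

\subsection{Upper bound for monotone sets}

\begin{lemma}\label{l:monotone}
In cases (i) and (ii), there is $a\in\R^d$ with $a\cdot u\le\kappa$ and the following property. For every $\delta\in(0,1)$ there are arbitrarily large $R$ such that
\[
X=\max_{S\text{ monotone in }U_3}\big(G(S)-\delta\,\cP_3(S)\big)
\]
satisfies $\limsup_{\eps\to0}\P(X>\delta R^{d-1})\le2e^{-c\delta^2R}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a dual field and the choice of $a$.} Choose $M_j\to\infty$ and $\eps_j\to0$ along which $M_j^{1-d}\bar\Delta^+(\Lambda^{M_j})\to\kappa$. We omit the index $j$. Let $B=(0,M^2\ell_1]\times\prod_{i\ge2}(0,M\ell_i]$.

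Maximize $\sum_{e\in E(B)}\rho_e|\nabla_ef|$ over real functions $f$ that equal $v\cdot x$ outside $B$ and satisfy $\nabla_ef\ge0$ on longitudinal edges. This is a linear program, because $\rho_e\le0$ on transverse edges. Each level set $\{f\ge t\}$ is monotone and admissible for $(B,t)$, so the value of the program is at most $\int\Delta^+(B,t)\,dt$. The integrand is at most $\Delta^+(\Lambda^M,t)$, and it vanishes outside an interval of length $(M^2+CM)\ell_1$. The expected value is therefore at most $(\kappa+o(1))M^{d+1}\ell_1$.

By linear programming duality, the value equals $\sum_{e\in E(B)}g_ev_{i(e)}$ for a field $g$ that is divergence-free at every site of $B$ and satisfies
\begin{equation}\label{e:dual}
g_e\ge\omega_e\ \text{ on longitudinal edges},\qquad |g_e|\le1-\omega_e\ \text{ on transverse edges}.
\end{equation}
The box $B$ is a union of $M^{d+1}$ cells $\prod_i(\ell_iz_i,\ell_i(z_i+1)]$. For such a cell, let $\xi_i(z)$ be $1/\ell_i$ times the sum of $g_e$ over the edges of direction $i$ with tail in the cell. Set $\xi(z)=0$ for other cells. Longitudinal components of $\xi$ are nonnegative, and the transverse one, if any, lies in $[-1,1]$.

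Translate $B$, $\omega$, $g$ and $\xi$ so that an independent uniform cell of $B$ gets index $0$. The law of $\omega$ is unchanged. Since $v_i\ell_i/\ell_1\to u_i$, and $u_i>0$ for longitudinal $i$, we have $\E[u\cdot\xi(z)]\le\kappa+o(1)$ for every $z$, and the fields $\xi$ are tight. Along a subsequence they converge in law to a field $\xi^\infty$. It is stationary because $M\to\infty$. By Fatou's lemma it is integrable and $\E[u\cdot\xi^\infty(0)]\le\kappa$.

By the ergodic theorem, the averages of $\xi^\infty$ over large cubes converge in $L^1$ to a translation-invariant random vector $\bar\xi$ with $\E[u\cdot\bar\xi]\le\kappa$. We choose $a$ in the support of $\bar\xi$ with $u\cdot a\le\kappa$.

\medskip\noindent\emph{Step 2: a deterministic estimate.} Let $R$ be a multiple of an integer $r$, with $R\ge5r$, and suppose that $U_3\subset B$. Group the cells into blocks of $r^d$ cells. For a block $F$, let $\beta_F$ be the $\ell^1$ distance from $a$ to the average of $\xi$ over $F$. Let $\beta$ be the mean of $\beta_F$ over the blocks of $U_3$. We claim that every $S$ monotone in $U_3$ satisfies
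\begin{equation}\label{e:calib}
G(S)\le C\Big(\beta+\frac rR\Big)R^{d-1}+C\,\frac rR\,\cP_3(S).
\end{equation}

By \eqref{e:dual}, $\rho_e|\nabla_e1_S|\le g_e\nabla_e1_S$ in $U_3$. The field $\tilde g_e=g_e-a_{i(e)}\alpha_{i(e)}$ is divergence-free in $B$, so $\sum_e\tilde g_e\nabla_e(\psi1_S)=0$. Therefore
\[
G(S)\le\sum_e\psi(e^-)\,\tilde g_e\nabla_e1_S=-\sum_e\tilde g_e\,1_S(e^+)\,\nabla_e\psi.
\]
We split the last sum according to the block $F$ that contains $e^-$. By \eqref{e:dual},
\[
\sum_{e^-\in F}|\tilde g_e|/\ell_{i(e)}\le r^d(\beta_F+C).
\]
On edges of direction $i$, the quantity $\ell_i\nabla_e\psi$ is at most $C/R$ in absolute value, and it varies by at most $Cr/R^2$ within a block.

If $1_S(e^+)$ is constant over the edges with tail in $F$, the block thus contributes at most $Cr^d(\beta_F/R+r/R^2)$. Otherwise it contributes at most $Cr^d(\beta_F+1)/R$. For a contributing block of this second kind, $9F\subset U_3$, and Lemma \ref{l:area} applied to $3F$ gives $\sum_i\alpha_i|\partial_iS|_{9F}\ge r^{d-1}$. So there are at most $Cr^{1-d}\cP_3(S)$ such blocks. Summing proves \eqref{e:calib}.

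\medskip\noindent\emph{Step 3: the bound along $(\eps_j)$.} Choose $\eta>0$ with $2C\eta\le\delta/8$, where $C$ is the constant in \eqref{e:calib}. By the choice of $a$, the number $q=\frac12\P(\|\bar\xi-a\|_1<\eta)$ is positive. Choose $r$ so that the average of $\xi^\infty$ over a block is within $\eta q$ of $\bar\xi$ in $L^1$. By Markov's inequality, for every multiple $R$ of $r$, the field $\xi^\infty$ has $\beta<2\eta$ with probability at least $q$.

This is an open condition on finitely many coordinates, and $\P(U_3\subset B)\to1$. For all large multiples $R$ of $r$, \eqref{e:calib} therefore gives
\[
\liminf_j\P_{\eps_j}\big(X\le\delta R^{d-1}/4\big)\ge q.
\]
Now $X$ depends on at most $CR^d/\eps$ edges, and changing one edge changes it by at most $1$. The martingale that reveals these edges has increments bounded by $1$ and conditional variances bounded by $\eps$. Bernstein's inequality for martingales \cite{Freedman} gives
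\[
\P\big(|X-\E X|\ge\delta R^{d-1}/4\big)\le2e^{-c\delta^2R^{d-2}}\le2e^{-c\delta^2R},
\]
where we used $d\ge3$. For large $R$ this is less than $q$. Hence, for large $j$, we have $\E X\le\delta R^{d-1}/2$ and
\begin{equation}\label{e:subseq}
\P_{\eps_j}\big(X>3\delta R^{d-1}/4\big)\le2e^{-c\delta^2R}.
\end{equation}

\medskip\noindent\emph{Step 4: all small $\eps$.} Fix such an $R$ and any sequence $\eps\to0$. Pair each $\eps$ with a term $\eps'$ of $(\eps_j)$ so that $\eps'/\eps\to0$. Primes will refer to the model with parameter $\eps'$.

Record each closed edge in $U_3$ by its direction and its rescaled tail $(e^-_i/\ell_i)_i$. For both sequences these records converge in law to the same finite Poisson process. By Skorokhod's theorem we may assume almost sure convergence to the same configuration. In each stretched direction, the points of that configuration have distinct coordinates and avoid the ends of the interval.

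Piecewise linear interpolation and rounding then give, for small $\eps$, a map $\pi=(\pi_1,\dots,\pi_d)$ from $U_3'$ onto $U_3$ with three properties:
\begin{itemize}
\item each $\pi_i$ is a nondecreasing surjection, equal to the identity if $i$ is not stretched;
\item $\pi_i(x)/\ell_i-x/\ell_i'\to0$ uniformly in $x$;
\item $\pi$ maps the closed edges in $U_3'$ bijectively onto the closed edges in $U_3$.
\end{itemize}
Let $S$ attain $X$, and put $S'=\pi^{-1}(S)$. This set is monotone. The map $\pi$ matches the closed cut edges of $S'$ with those of $S$, and likewise the transverse cut edges. Since $X\ge0$, \eqref{e:crude} gives $\cP_3(S)\le(Z+CR^{d-1})/\delta$, so the number of these edges stays bounded. The sums $\sum\psi(e^-)\rho_e$ over the two cuts thus differ by $o(1)$.

Each line in a stretched direction carries a bounded number of cut edges. Changing one coordinate at a time, we see that the rescaled versions of $S$ and $S'$ differ by a set of measure $o(1)$, both in the window and on each of its faces. Hence the terms \eqref{e:linear} differ by $o(1)$. So do the longitudinal terms of $\cP_3$, because for a monotone set $\alpha_i|\partial_iS|_{U_3}$ is the difference of the rescaled measures of its traces on two opposite faces.

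We conclude that $X'\ge X-o(1)$ almost surely. The lemma follows from \eqref{e:subseq}.
\end{proof}

\subsection{Proof of Proposition \ref{p:local}}

In cases (i) and (ii), take $a$ and a large $R$ from Lemma \ref{l:monotone}, and let $\mathcal G=\{X\le\delta R^{d-1}\}$. Let $S'$ be monotone in $U_3$. If $1_{S'}$ is constant on $U_1$, then $G(S')=0$. Otherwise Lemma \ref{l:area} gives $\cP_3(S')\ge R^{d-1}$. So on $\mathcal G$ we always have $G(S')\le2\delta\,\cP_3(S')$.

In case (iii), take $a=(1,\dots,1,0,0)$, so that $a\cdot u=\kappa$. Let $\mathcal G$ be the event that
\[
\sum_{e\text{ above }f}\psi(e^-)\,(\omega_e-1/V)\le\delta R^2\qquad\text{for every edge }f\text{ in }U_1',
\]
where the sum runs over the $4R^2V$ edges in $U_1$ that project onto $f$. Since $\eps V\to1$, Bernstein's inequality gives $\limsup_{\eps\to0}\P(\mathcal G^c)\le CR^{d-2}e^{-c\delta^2R^2}$. On $\mathcal G$, the set $S'$ of Lemma \ref{l:compare} satisfies $G(S')\le\delta\,\cP_6(S)$.

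In all three cases take $R\ge2/\delta$ large and $k=R^{d+2}$. Suppose that $\mathcal G$ holds, that $Z\le R^{d+1}$, and that the closed edges are separated. If $S$ has at least $k$ defects in $U_6$, then $G(S)\le3\delta\,\cP_6(S)$ by \eqref{e:crude}. If $S$ is regular and has fewer, Lemma \ref{l:compare} gives $G(S)\le3\delta\,\cP_6(S)+o(1)$. So $Y\le\delta$ for small $\eps$.

The variable $Z$ is binomial with mean at most $CR^d$. Hence, for large $R$ and small $\eps$,
\[
\P(Y>\delta)\le3e^{-c\delta^2R},\qquad \P(Y>s)\le e^{-s}\quad\text{for }s\ge R^{d+1},
\]
the second bound coming from \eqref{e:crude}. It follows that
\[
I(Y)\le\delta+R^{d+1}\big(3e^{-c\delta^2R}\big)^{1/d}+d\,e^{-R^{d+1}/d}\le2\delta
\]
when $R$ is large enough. \qed

\section{The Wulff crystal}\label{s:wulff}

We prove Corollary \ref{c:wulff}. By Dembin's Lipschitz estimates on compact subintervals of $(p_c,1)$, quoted in the introduction, it suffices to consider $0\le\eps'<\eps\le\eps_0$ with $\eps_0$ small.

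\paragraph{Proof of (a).} For a unit vector $v$, \eqref{e:increment} gives
\[
|\nu_\eps(v)-\nu_{\eps'}(v)|\le C(\eps-\eps')\eps^{-1/d}\le C(\eps-\eps')^{1-1/d}.
\]
The lower bound of Theorem \ref{t:order} shows that the exponent is optimal when $\gamma(v)>0$.

\paragraph{Proof of (b).} By symmetry, for $a\in[0,1]^d$,
\begin{equation}\label{e:member}
\one-a\in\cW_\eps\quad\Longleftrightarrow\quad a\cdot v\ge D_\eps(v)\ \text{ for all }v\in\R_+^d.
\end{equation}
Moreover $\inf\{a\cdot v:\ v\in\R_+^d,\ \gamma(v)=1\}=d\gamma(a)$. By Theorem \ref{t:order}, the conditions
\[
\min_ia_i\ge A\eps,\qquad a_1\cdots a_d\ge A\eps^{d-1}
\]
are thus sufficient for \eqref{e:member} when $A$ is a large constant, and necessary when $A$ is a small one. The set $\{a\in[0,1]^d:\ a_1\cdots a_d\le x\}$ has volume of order $x\log^{d-1}(1/x)$ for small $x$. Hence
\begin{equation}\label{e:volume}
2^d-|\cW_\eps|\asymp\eps+\eps^{d-1}\log^{d-1}(1/\eps).
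\end{equation}
The function $\theta$ is smooth on $(p_c,1]$ \cite[Theorem 8.92]{Grimmett}. So \eqref{e:profile} and \eqref{e:volume} prove the claim for $d=2$.

Let $d\ge3$, so that \eqref{e:volume} is of order $\eps$. By \eqref{e:increment} and the lower bound of Theorem \ref{t:order}, we have $D_\eps-D_{\eps'}\le sD_\eps$ with $s=\min(1,C(1-\eps'/\eps))$. Equivalently, $\nu_{\eps'}\le(1-s)\nu_\eps+s\nu_0$. These norms are the support functions of the crystals, so
\[
\cW_\eps\subset\cW_{\eps'}\subset(1-s)\cW_\eps+s\cW_0.
\]
The volume of $(1-r)\cW_\eps+r\cW_0$ is a polynomial in $r\in[0,1]$ of degree at most $d$. Its values lie in $[|\cW_\eps|,2^d]$, an interval of length at most $C\eps$. All norms on polynomials of degree at most $d$ are equivalent, so its derivative is at most $C\eps$ on $[0,1]$. Therefore
\[
0\le|\cW_{\eps'}|-|\cW_\eps|\le C\eps s\le C(\eps-\eps'),
\]
and $\varphi$ is Lipschitz by \eqref{e:profile}.

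\paragraph{Proof of (c).} The functions $(d\eps)^{1/d-1}D_\eps$ are concave on the simplex $\{v\in\R_+^d:\ \|v\|_1=1\}$. By Theorem \ref{t:limit} they converge to $w_d\gamma$ in its interior, hence locally uniformly there. Theorem \ref{t:order} makes them uniformly small near the boundary. So they converge uniformly, with an error $\eta_\eps\to0$.

The limit set in (c) is $\{a:\ a\cdot v\ge w_d\gamma(v)\text{ for all }v\in\R_+^d\}$. By \eqref{e:member}, within any bounded region, translation by $\eta_\eps\one$ maps it into the magnified corner and maps the magnified corner into it. \qed

\end{document}
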